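\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\journal{Physics Letters A}

\begin{document}

\begin{frontmatter}

\title{Algebraic transformations of classical--quantum models onto Ising
models with pair interactions at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized star-polygon transformation replaces a quantum decorating
system by multispin interactions that depend transcendentally on temperature.
It is shown that every decorating system with finitely many states is also
exactly equivalent, at all temperatures at once, to a finite cluster of
spin-1/2 Ising spins with only pair couplings and fields, all of them finite
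and affine in temperature. The systems for which these parameters can be made
temperature independent are then determined completely. The only obstructions
are an odd factor in the reduced number of states and a Dehn-type invariant of
the energy levels. Both are absent for every spin-1/2 decoration with two
outer spins, or with three outer spins in zero field. The second already
occurs for one spin in a transverse field coupled to four outer spins.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Many exact results in lattice statistics come from transforming one model into
another. The decoration-iteration and star-triangle transformations are the
best known tools of this kind \cite{fisher,syozi}, and Fisher observed that
the system being traced out may be quantum-mechanical \cite{fisher}. Rojas,
Valverde and de Souza extended the method to any number of outer spins by
admitting multispin interactions \cite{rvs}. Stre\v{c}ka formulated the
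resulting star-polygon transformation for hybrid classical--quantum models
\cite{strecka}: any decorating system coupled to $m$ outer Ising spins can be
replaced by $2^m$ effective parameters. This generality has a twofold price.
The effective model contains interactions of all orders up to $m$, and each of
them is a transcendental function of temperature.

Later work has dealt with these two drawbacks separately. The star-star
transformation of Rojas and de Souza \cite{rs} leads to pair interactions, but
it constrains the Boltzmann factors when there are four or more outer spins.
Yoshioka, Akagi and Katsura \cite{yak}, and Rrapaj and Roggero \cite{rr},
removed multispin interactions exactly by means of auxiliary spins. Their pair
couplings solve nonlinear equations and must be recomputed at each
temperature. The universal models of De las Cuevas and Cubitt \cite{dc} (see
also Ref.~\cite{red}) have pair couplings independent of temperature. However,
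they reproduce the target only below an energy cutoff, and the error in the
partition function disappears only when some couplings become infinite. Exact
completeness results for the two-dimensional Ising model use complex couplings
\cite{vdb,kz}.

The aim of this Letter is to remove both drawbacks together, exactly and with
finite real couplings. Theorem~\ref{t:affine} maps every finite decorating
system onto an Ising cluster with pair couplings of the form
$J'+J''k_{\rm B}T$. Theorem~\ref{t:const} gives a necessary and sufficient
condition under which all $J''$ can be taken to vanish. The hybrid model then
has the same outer-spin statistics as an ordinary Ising model with a fixed
Hamiltonian, at every temperature.

\section{Algebraic transformations with pair interactions}

Let a decorating system with $d$ states be coupled in an arbitrary way to the
outer Ising spins $\sigma_j=\pm1/2$, $j=1,\dots,m$. Denote its Hamiltonian by
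$\cH(\sigma)$ and its levels by $E_i(\sigma)$. The transformation of
Ref.~\cite{strecka} reads
\begin{gather}
W(\sigma)=\mathrm{Tr}\,e^{-\beta\cH(\sigma)}
=\sum_{i=1}^{d}e^{-\beta E_i(\sigma)}
=\exp\Bigl(\sum_{I}\beta R_I\,\sigma_I\Bigr), \label{W}\\
\beta R_I=2^{2|I|-m}\sum_{\sigma}\sigma_I\ln W(\sigma), \label{R}
\end{gather}
where $\beta=1/(k_{\rm B}T)$, $I\subseteq\{1,\dots,m\}$ and
$\sigma_I=\prod_{j\in I}\sigma_j$. Let us look instead for an \emph{Ising
cluster}, made of the outer spins and $N$ auxiliary spins 1/2, such that
\begin{equation}
W(\sigma)=C(\beta)\,Z(\sigma),\qquad
Z(\sigma)=\sum_{\rm aux}\exp\Bigl(\beta\sum_{a<b}J_{ab}s_as_b
+\beta\sum_a h_as_a\Bigr) \label{map}
\end{equation}
for all $\sigma$ and all $\beta>0$. Here $s_a$ runs over the outer and
auxiliary spins, and $C$ does not depend on $\sigma$. The parameters $J_{ab}$
and $h_a$ are finite and real. They are called \emph{constant} if they do not
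depend on $T$, and \emph{affine} if each has the form $J'+J''k_{\rm B}T$.

In a lattice model, Eq.~(\ref{map}) is applied to each decorating system
separately. The partition functions of the hybrid and Ising models then differ
by the product of the factors $C$, and all correlation functions of the outer
spins coincide. Since $C=W/Z$ is positive and analytic for real $\beta$, the
free energies of two such periodic models have the same singularities.

It is convenient to use occupation numbers $n_j=\sigma_j+1/2$ for the outer
spins and $\tau_i\in\{0,1\}$ for the auxiliary spins. Up to a common factor,
the weight of a cluster configuration $y=(n,\tau)$ is
\begin{equation}
\omega(y)=\prod_a u_a^{y_a}\prod_{a<b}u_{ab}^{y_ay_b},
\qquad u_a,u_{ab}\in\cE . \label{omega}
\end{equation}
Here $\cE=\{e^{\beta\gamma}:\gamma\in\mathbb R\}$ in the constant case and
$\cE=\{ce^{\beta\gamma}:c>0,\ \gamma\in\mathbb R\}$ in the affine case. Both
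are multiplicative groups closed under square roots, and the two cases will be
treated together as long as possible.

Call a positive function $F(n_1,\dots,n_k)$, which also depends on $\beta$,
\emph{realizable} if it equals $\sum_\tau\omega(n,\tau)$ up to a factor
independent of $n$. Realizability is preserved by products (with disjoint
auxiliary spins), by summation over a variable, and by the substitutions
$n_j\to0$, $n_j\to1$ and $n_j\to1-n_j$. Closure properties of this type are
familiar from the theory of functional clones \cite{clones}. The reciprocal
$1/F$ is realizable too, because the product of the $2^k$ functions obtained
from $F$ by reversing subsets of the spins is independent of $n$. Hence
\begin{equation}
G_k=\{f(\beta): f^{\,n_1n_2\cdots n_k}\ \text{is realizable}\}
\end{equation}
is a multiplicative group. It describes the attainable pure $k$-spin
interactions. Clearly $G_{k+1}\subseteq G_k$ and $\cE\subseteq G_2$. Moreover,
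every $G_k$ is contained in the group
\begin{equation}
\cF=\{P/Q:\ P\text{ and }Q\text{ are sums of $2^s$ elements of $\cE$, with the
same }s\geq0\}.
\end{equation}
In the affine case terms can be split, so $\cF$ contains all ratios of finite
sums of elements of $\cE$ and is closed under addition.

Any positive $F$ has the unique factorization
\begin{equation}
F(n)=\prod_I F_I^{\,n_I},\qquad
F_I=\prod_{I'\subseteq I}F(1_{I'})^{(-1)^{|I|-|I'|}}, \label{moeb}
\end{equation}
where $n_I=\prod_{j\in I}n_j$ and $1_{I'}$ is the indicator vector of $I'$.
The $F_I$ for which $I$ contains all the variables will be called the
\emph{top coefficient} of $F$.

\begin{lemma}\label{l:coef}
$F$ is realizable if and only if $F_I\in G_{|I|}$ for every nonempty $I$.
\end{lemma}
\begin{proof}
Sufficiency follows from Eq.~(\ref{moeb}). Conversely, let $F^{I'}$ be $F$
with the variables outside $I'$ set to zero. M\"obius inversion gives
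$F_I^{\,n_I}=\prod_{I'\subseteq I}(F^{I'})^{(-1)^{|I|-|I'|}}$, a product of
realizable functions.
\end{proof}

The problem is thus to determine the groups $G_k$. The cases of two and three
outer spins will be taken first, since they supply the tools for general $m$.

\subsection{Decoration-iteration transformation}

Let us recall the ghost-spin construction \cite{griffiths}. Add an outer spin
$n_0$ and replace each $y_a$ in Eq.~(\ref{omega}) by
$y_a\oplus n_0=y_a+n_0-2y_an_0$. The new weight is again of the form
(\ref{omega}), because
\[
(y_a\oplus n_0)(y_b\oplus n_0)=y_ay_b+n_0(1-y_a-y_b).
\]
So if $F(n_1,\dots,n_k)$ is realizable, then so is
$F(n_1\oplus n_0,\dots,n_k\oplus n_0)$. The new cluster is invariant under
reversal of all spins and therefore has no fields $h_a$.

The next lemma is the key step. For $k=1$ it states that any effective field
produced by a cluster can also be produced as an effective pair interaction.

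\begin{lemma}\label{l:odd}
$G_k=G_{k+1}$ for every odd $k$.
\end{lemma}
\begin{proof}
Let $f\in G_k$. The ghost-spin construction realizes $f$ raised to the power
$(1-n_0)\prod_jn_j+n_0\prod_j(1-n_j)$. The coefficient of $n_0n_1\cdots n_k$
in this exponent is $-1+(-1)^k=-2$. By Lemma~\ref{l:coef},
\begin{equation}
f\in G_k\quad\Longrightarrow\quad f^2\in G_{k+1}. \label{square}
\end{equation}
To remove the square, write the weight of a cluster realizing
$f^{n_1\cdots n_k}$ as
\[
\omega_0(n)\,\omega_1(\tau)\prod_{j=1}^k\lambda_j(\tau)^{n_j},\qquad
\lambda_j(\tau)=\prod_i u_{ji}^{\tau_i}.
\]
Keep $\omega_1,\lambda_2,\dots,\lambda_k$ fixed, and let $\Phi(\lambda_1)$ be
the top coefficient of $\sum_\tau\omega_1\prod_j\lambda_j^{n_j}$. By
Lemma~\ref{l:coef} it lies in $G_k$ for any choice of the $u_{1i}\in\cE$. The
top coefficient of $\omega_0$ equals 1 for $k\geq3$ and lies in
$\cE\subseteq G_2$ for $k=1$. It is therefore enough to show that
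$\Phi(\lambda_1)\in G_{k+1}$.

Replace the first outer spin by two outer spins, each coupled through
$\mu=\lambda_1^{1/2}$. By Eq.~(\ref{moeb}), the new top coefficient is
$\Phi(\mu^2)/\Phi(\mu)^2$, and it lies in $G_{k+1}$. Equation~(\ref{square})
gives $\Phi(\mu)^2\in G_{k+1}$. The product of these two elements is
$\Phi(\lambda_1)$.
\end{proof}

\begin{lemma}\label{l:mean}
One has $G_1=G_2=\cF$. Moreover, for every $p\geq1$,
\begin{equation}
g\in G_{2p},\ a\in\cF\quad\Longrightarrow\quad
\frac{1+ag}{1+a}\in G_{2p}. \label{mean}
\end{equation}
\end{lemma}
\begin{proof}
For $g\in G_{2p}$ and $a\in G_1$ the function
\[
\sum_{\tau=0,1}a^{\tau}g^{\tau n_1\cdots n_{2p-1}}
=(1+a)\Bigl(\frac{1+ag}{1+a}\Bigr)^{n_1\cdots n_{2p-1}}
\]
is realizable. Thus $(1+ag)/(1+a)\in G_{2p-1}=G_{2p}$. Taking $a=1$ shows that
$G_{2p}$ is closed under the mean $(f+g)/2=f\,(1+g/f)/2$. Since
$\cE\subseteq G_2$, repeated means give $2^{-s}P\in G_2$ for each sum $P$ of
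$2^s$ elements of $\cE$. Hence $\cF\subseteq G_2\subseteq G_1\subseteq\cF$.
\end{proof}

Lemmas~\ref{l:coef} and \ref{l:mean} settle the case $m=2$. If $d$ is a power
of two, all ratios $W(\sigma)/W(\sigma')$ lie in $\cF$ in the constant case.
The mapping (\ref{map}) then exists with constant parameters, whatever the
Hamiltonian and the external field may be.

Sometimes one auxiliary spin is enough. For a spin 1/2 in a transverse field,
$\cH=-JS^z(\sigma_1+\sigma_2)-\Omega S^x$, it suffices to couple a single
Ising spin to $\sigma_1$ and $\sigma_2$ with the strengths
$\sqrt{J^2+\Omega^2}\pm\Omega$.

\subsection{Star-triangle transformation}

Suppose that $W(-\sigma)=W(\sigma)$, as in zero external field. One may then
fix $n_m=0$, realize the remaining function of $m-1$ spins, and restore $n_m$
as the ghost spin. Consequently, whenever the mapping (\ref{map}) exists for a
symmetric $W$, it exists with all $h_a=0$. For $m=3$ the remaining function
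depends on two spins only. The zero-field star-triangle transformation
therefore exists with constant pair couplings whenever $d$ is a power of two.

Without this symmetry a triplet interaction must be generated. One three-leg
star does this, and the same star also produces interactions of all higher
orders. Define
\begin{equation}
\theta(u)=\frac{(1+u)^4}{8u(1+u^2)}
=1+\frac{(u-1)^4}{8u(1+u^2)}
=\frac u8+\frac{1+4u+5u^2+4u^3}{8u(1+u^2)}. \label{theta}
\end{equation}

\begin{lemma}\label{l:theta}
If $u\in G_{2p}$, then $\theta(u)\in G_{2p+2}$.
\end{lemma}
\begin{proof}
Put $q=n_1\cdots n_{2p-1}+n_{2p}+n_{2p+1}$. The function
$\sum_{\tau=0,1}u^{\tau(q-2)}=1+u^{q-2}$ is realizable, since
$u\in G_{2p}\subseteq G_2\subseteq G_1$. Its top coefficient is
\[
\frac{(1+u)(1+u^{-1})^3}{2^3(1+u^{-2})}=\theta(u).
\]
Hence $\theta(u)\in G_{2p+1}=G_{2p+2}$.
\end{proof}

\subsection{Star-polygon transformation with affine couplings}

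It is now possible to treat any number of outer spins with no condition on the
finite decorating system.

\begin{theorem}\label{t:affine}
For every decorating system with $d<\infty$ states and $m$ outer spins, the
mapping (\ref{map}) exists with affine parameters. One can take
$N\leq c_md^{\,c}$, where $c$ is an absolute constant and $c_m$ depends only
on $m$.
\end{theorem}
\begin{proof}
All the coefficients $W_I$ with $I\neq\emptyset$ lie in $\cF$. By
Lemma~\ref{l:coef} it suffices to show that every $f\in\cF$ lies in every
$G_{2p}$.

Apply $\theta$ to $8^{p-1}(f+1/f)\in G_2$ a total of $p-1$ times, and call the
result $w$. Then $w\in G_{2p}$ by Lemma~\ref{l:theta}. The last form in
Eq.~(\ref{theta}) shows that $w$ equals $f+1/f$ plus a possibly empty sum of
elements of $\cF$. Therefore $w-f$ and $f-1/w=(f/w)(w-1/f)$ both lie in $\cF$,
and so does
\[
a=\frac{f-1/w}{w-f}.
\]
Direct substitution gives
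\begin{equation}
f=\frac1w\cdot\frac{1+aw^2}{1+a},
\end{equation}
which belongs to $G_{2p}$ by Eq.~(\ref{mean}).

Each step in Lemmas~\ref{l:coef}--\ref{l:theta} uses at most one new spin and
a number of copies of earlier clusters, possibly with modified couplings, that
is bounded in terms of $k$ or $p$. A sum of $d$ exponentials is built in $G_2$
by pairwise additions of depth $\lceil\log_2d\rceil$, which costs $O(d^{\,c})$
spins. The number of remaining steps depends only on $m$.
\end{proof}

\subsection{Star-polygon transformation with constant couplings}

From now on all parameters are constant. It will turn out that the rational
linear relations between the energy levels decide whether the mapping exists.

Choose rationally independent numbers $\gamma_1,\dots,\gamma_r$ whose rational
span contains all the exponents under consideration. Replace each
$\beta\gamma_a$ by an independent variable $t_a$. Every $e^{\beta\gamma}$ then
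becomes $e^{\ell(t)}$, with $\ell$ a rational linear form. Since distinct
exponentials are linearly independent, identities between exponential sums in
$\beta$ remain identities in $t$.

The \emph{formal order} of $\beta R_I$, or of $\ln f$ with $f\in\cF$, is the
lowest degree occurring in its Taylor series at $t=0$. It is infinite for the
zero function. A change or an enlargement of the list $\gamma_a$ amounts to a
surjective linear substitution, so the formal order does not depend on this
list. It can be smaller than the order of the usual high-temperature
expansion, which sees only the line $t=\beta\gamma$.

Next take for the $\gamma_a$ a basis of the additive group generated by the
levels, and put $x_a=e^{t_a}$. The $2^m$ factors $W(\sigma)$ belong to the
unique factorization domain
$\Lambda=\mathbb Z[x_1^{\pm1},\dots,x_r^{\pm1}]$. Let $D$ be their greatest
common divisor, with the sign chosen so that $D(1,\dots,1)>0$. The
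\emph{reduced number of states} is the integer $d_*=d/D(1,\dots,1)$.

\begin{theorem}\label{t:const}
The mapping (\ref{map}) exists with constant parameters if and only if
\begin{itemize}
\item[(i)] $d_*\in\{1,2,4,8,\dots\}$, and
\item[(ii)] for every $I$ with $|I|\geq3$, the mapping parameter $\beta R_I$
of Eq.~(\ref{R}) has formal order at least $2\lceil|I|/2\rceil$.
\end{itemize}
\end{theorem}

Condition (ii) requires finitely many polynomials in $t$ to vanish. It
resembles Dehn's invariant of polyhedra \cite{dehn}, which likewise treats
rationally independent real numbers as independent symbols. The main part of
the proof is the following description of the groups $G_k$.

\begin{proposition}\label{p:G}
For $p\geq2$, the group $G_{2p-1}=G_{2p}$ consists precisely of those
$f\in\cF$ for which $\ln f$ has formal order at least $2p$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Consider, more generally, any classical system with finitely
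many states $\tau$ whose energy is linear in the outer spins, apart from
direct pair couplings between them. Its Boltzmann factor is
\[
Z(n)=\omega_0(n)\sum_\tau
\exp\Bigl[\ell_{0\tau}(t)+\sum_jn_j\ell_{j\tau}(t)\Bigr],
\]
with linear forms $\ell_{j\tau}$. The factor $\omega_0$ does not affect $Z_I$
for $|I|\geq3$. In the logarithm of the sum, the terms of degree $q$ in $t$
have degree at most $q$ in the $n_j$. Therefore
\begin{equation}
\text{the formal order of $\ln Z_I$ is at least $|I|$ whenever $|I|\geq3$.}
\label{nec}
\end{equation}
Applying this to a cluster that realizes $f^{n_1\cdots n_{2p}}$ proves
necessity.

For sufficiency, let $\ln f$ have formal order at least $2p$. Fix the list
$\gamma_1,\dots,\gamma_r$ and put $M=4^{p-1}$. The argument has three steps.

\emph{Step 1: raising the order.} Let $\psi(z)=\ln(1+e^z)$. The derivative
$\psi^{(2p)}(0)$ is a nonzero rational number, because
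$\psi'(z)=\frac12+\frac12\tanh\frac z2$. Couple one auxiliary spin to $2p$
outer spins through the weights $e^{\ell_1},\dots,e^{\ell_{2p}}$. The top
coefficient $g$ lies in $G_{2p}$. Its logarithm is a $2p$-th finite difference
of $\psi$, so
\[
\ln g=\psi^{(2p)}(0)\,\ell_1\cdots\ell_{2p}+\text{higher terms}.
\]
Furthermore, for any $g\in G_{2p}$, Eq.~(\ref{mean}) gives
\[
g'=\frac{1+e^{\ell}g}{1+e^{\ell}}\cdot\frac{2}{1+g}\in G_{2p},\qquad
\ln g'=\tfrac14\,\ell\,\ln g+\text{higher terms}.
\]
The forms $\ell_i$ and $\ell$ are arbitrary rational linear forms. Hence every
rational multiple of a monomial in $t$ of degree at least $2p$ is the leading
term of $\ln g$ for some $g\in G_{2p}$, whose exponents lie in the same
rational span.

The Taylor coefficients of $\ln f$ are rational. After dividing $f$ by
finitely many such elements $g$, we may therefore assume that $\ln f$ has
formal order at least $rM$.

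Now divide the $\gamma_a$ by a common denominator, so that $f=P/Q$ with
$P,Q\in\Lambda_+$. Here $\Lambda_+$ is the set of Laurent polynomials in the
$x_a$ with nonnegative integer coefficients. The \emph{size} of such a
polynomial is the sum of its coefficients, and $P$ and $Q$ have the same size
$2^s$. The difference $P-Q$ vanishes to order at least $rM$ at
$x=(1,\dots,1)$. Multiply it by a monomial to clear negative powers, and
expand it in powers of the $x_a-1$. Each term contains some $(x_a-1)^M$, so
\begin{equation}
P-Q\in\sum_{a=1}^r(x_a-1)^M\Lambda . \label{ideal}
\end{equation}

\emph{Step 2: replacement rules.} For $X,Y\in\Lambda_+$ write $X\approx Y$ if
they have the same size, this size is a power of two, and $X/Y\in G_{2p}$.
This relation is symmetric and transitive. It is preserved on multiplying both
sides by an element of $\Lambda_+$ whose size is a power of two. Also write
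$X\sqsupseteq Y$ if every monomial of $Y$ occurs in $X$. Three facts are
needed.

(a) \emph{If $X\approx Y$, the size of $V$ is a power of two and
$V-X\in\Lambda_+$, then $V\approx V-X+Y$.}

Indeed, if $B\in\Lambda_+$ has the same size as $X$, then $X+B\approx Y+B$ by
Eq.~(\ref{mean}) with $a=Y/B$ and $g=X/Y$. Let $X$ and $V$ have sizes $2^i$
and $2^l$. Split $V-X$ into parts of sizes $2^i,2^{i+1},\dots,2^{l-1}$ and add
these parts one at a time.

(b) \emph{For each monomial $y$ there are $X_y\approx Y_y$ with
$X_y-Y_y=(y-1)^M$ and $X_y\sqsupseteq yY_y$.}

Start from $(X,Y)=(y,1)$ and apply $p-1$ times the map
\[
(X,Y)\longmapsto\bigl((X+Y)^4,\ 8XY(X^2+Y^2)\bigr).
\]
It keeps the two sizes equal to a common power of two and raises $X-Y$ to the
fourth power. It changes $X/Y$ into $\theta(X/Y)$, so the final ratio lies in
$G_{2p}$ by Lemma~\ref{l:theta}. It also preserves $X\sqsupseteq yY$, because
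$(X+Y)^4\sqsupseteq X^2(X^2+Y^2)\sqsupseteq yXY(X^2+Y^2)$.

(c) \emph{For each nonzero $B\in\Lambda_+$ there are $U\approx U'$ with
$U\sqsupseteq BU'$.}

List the monomials of $B$ as $y_1,\dots,y_\kappa$, with repetitions if
necessary so that $\kappa$ is a power of two. Put
\[
U=\sum_iX_{y_i}\prod_{l\neq i}Y_{y_l},\qquad U'=\kappa\prod_lY_{y_l}.
\]
The ratio $U/U'$ is the arithmetic mean of the $X_{y_i}/Y_{y_i}$ and so lies
in $G_{2p}$. The inclusion of monomials follows from (b).

\emph{Step 3: passing from $P$ to $Q$.} Assume $P\neq Q$. By
Eq.~(\ref{ideal}) and (b), there is a finite decomposition
\[
P-Q=\sum_\nu(X_\nu-Y_\nu),\qquad X_\nu\approx Y_\nu .
\]
The pairs $(X_\nu,Y_\nu)$ are monomial multiples of the pairs in (b), taken in
either order. Put $X_*=\sum_\nu X_\nu$. Let $y_0$ be a monomial of $PQ$, and
apply (c) to $B=y_0^{-1}(P+Q)X_*$. Then $PQU\sqsupseteq(P+Q)X_*U'$, so for a
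sufficiently large power of two $L$,
\begin{equation}
LPQU-(P+Q)X_*U'\in\Lambda_+ . \label{reservoir}
\end{equation}
Define
\[
V_i=LPQU+\bigl[(L-i)P^2+iQ^2\bigr]U',\qquad i=0,1,\dots,L.
\]
All these polynomials have the same size, which is a power of two, and
\[
V_i-V_{i+1}=(P+Q)U'\sum_\nu(X_\nu-Y_\nu).
\]
Thus $V_{i+1}$ is obtained from $V_i$ by replacing $yX_\nu$ with $yY_\nu$, for
every $\nu$ and every monomial $y$ of $(P+Q)U'$, counted with multiplicity. By
Eq.~(\ref{reservoir}), all the terms to be removed are present in $V_i$
simultaneously. Repeated use of (a) gives $V_i\approx V_{i+1}$.

Finally, (a) allows $LPQU$ to be replaced by $LPQU'$ in $V_0$ and in $V_L$.
Hence
\[
LP(P+Q)U'\approx V_0\approx V_L\approx LQ(P+Q)U',
\]
which says that $f=P/Q\in G_{2p}$.
\end{proof}

The device of spreading one replacement over many small steps, in the presence
of a common reservoir of terms, is similar to arguments used for preordered
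semirings \cite{fritz}.

\begin{proof}[Proof of Theorem~\ref{t:const}]
Write $W(\sigma)=DW'(\sigma)$. The $W'(\sigma)\in\Lambda$ have no common
divisor and take the value $d_*$ at $\beta=0$.

Suppose that Eq.~(\ref{map}) holds, so that
$Z(\sigma)W'(\sigma')=Z(\sigma')W'(\sigma)$. Sort the exponentials in
$Z(\sigma)$ by the cosets of the additive group generated by the levels. The
part belonging to each coset satisfies the same relations. By unique
factorization, that part equals $W'(\sigma)$ times an exponential sum that has
integer coefficients and is independent of $\sigma$. Setting $\beta=0$ shows
that $d_*$ divides $2^N$. Thus (i) is necessary.

Conversely, (i) implies that all ratios $W(\sigma)/W(\sigma')$ lie in $\cF$.
To see this, choose $B\in\Lambda_+$ such that, for every $\sigma$, the product
$BW(\sigma)$ contains all monomials of $W'(\sigma)$. Let $b$ be the value of
$BD$ at $\beta=0$, and write $2^s=Lb+b'$ with integers $L$ and $0\leq b'<b$.
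For large $s$ the polynomials
\[
(LBD+b')\,W'(\sigma)=LBW(\sigma)+b'W'(\sigma)
\]
lie in $\Lambda_+$. They all have size $2^sd_*$, which is a power of two.

Assume (i), so that $W_I\in\cF$ for all nonempty $I$. By
Lemmas~\ref{l:coef} and \ref{l:mean} and Proposition~\ref{p:G}, $W$ is
realizable if and only if $\ln W_I$ has formal order at least
$2\lceil|I|/2\rceil$ for all $|I|\geq3$. The substitution $n_j=\sigma_j+1/2$
gives
\[
\beta R_I=\sum_{I'\supseteq I}2^{|I|-|I'|}\ln W_{I'},\qquad
\ln W_I=\sum_{I'\supseteq I}(-2)^{|I|-|I'|}\beta R_{I'} .
\]
Since the required order is nondecreasing in $|I|$, this condition is
equivalent to (ii).
\end{proof}

\subsection{Decorating systems composed of quantum spins}

The criterion is easy to apply to the usual Ising--Heisenberg decorations.

\begin{corollary}\label{c:spins}
Let the decorating system consist of quantum spins $\mathbf S_i$ of magnitude
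1/2. The mapping (\ref{map}) exists with constant parameters in each of the
following cases:
\begin{itemize}
\item[(a)] $m\leq2$;
\item[(b)] $m=3$ and $W(-\sigma)=W(\sigma)$;
\item[(c)] $m$ is arbitrary, $\cH=\cH_0+\sum_j\sigma_jO_j$ with any
$\sigma$-independent $\cH_0$ and
$O_j=\sum_i\mathbf J_{ji}\cdot\mathbf S_i$, and either all the levels
$E_i(\sigma)$ are commensurate or the operators $\cH_0,O_1,\dots,O_m$ all
commute.
\end{itemize}
\end{corollary}
\begin{proof}
Cases (a) and (b) were proved above. In case (c), condition (i) holds because
$d_*$ divides $d$.

For commensurate levels one may take $r=1$, so the formal order is the
ordinary order in $\beta$. For commuting operators the levels are linear in
the $\sigma_j$. In both situations the part of $\ln W$ of degree $q$ in $t$ is
a polynomial of degree at most $q$ in the $\sigma_j$. Its terms of degree
exactly $q$ are those obtained with $\cH_0=0$.

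For $\cH_0=0$ the trace is a product of hyperbolic cosines and is even in the
real vector $\sigma$. In the commuting case this means that the joint spectrum
of the $O_j$ is symmetric under a change of sign, so the evenness persists in
the variables $t$. Hence the terms of degree exactly $q$ vanish for odd $q$,
and (ii) follows.
\end{proof}

The commuting case includes every $XXZ$ cluster that is coupled to the outer
spins through its total $S^z$. Direct pair couplings and fields of the outer
spins may of course be added to both sides of the mapping.

Both obstructions in Theorem~\ref{t:const} occur in simple models. For a
spin 1 with $\cH=-JS^z(\sigma_1+\sigma_2)$ and $J\neq0$, the Boltzmann factors
are $x+1+x^{-1}$ and $3$, where $x=e^{\beta J}$. Then $d_*=3$ and (i) fails.

For the second obstruction, take one spin 1/2 with four outer spins,
\begin{equation}
\cH=-JS^z(\sigma_1+\sigma_2+\sigma_3+\sigma_4)-\Omega S^x,\qquad
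J,\Omega\neq0 . \label{tf}
\end{equation}
Its levels are $\pm\varepsilon_q$, where
$\varepsilon_q=\frac12\sqrt{\Omega^2+q^2J^2}$ and $q=|\sum_j\sigma_j|$ takes
the values $0,1,2$. The quartic mapping parameter is
\[
\beta R_{\{1,2,3,4\}}=2\ln\cosh\beta\varepsilon_2
-8\ln\cosh\beta\varepsilon_1+6\ln\cosh\beta\varepsilon_0 .
\]
Let $\ell_q(t)$ be the linear form that represents $\beta\varepsilon_q$. The
part of degree two is $\ell_2^2-4\ell_1^2+3\ell_0^2$. It always vanishes on the
physical line $t=\beta\gamma$, so the ordinary high-temperature expansion
reveals no obstruction. Condition (ii) requires it to vanish identically. In
that case $\ell_0$ and $\ell_2$ vanish wherever $\ell_1$ does, and they are
therefore rational multiples of $\ell_1$.

Together with Corollary~\ref{c:spins}(c), this shows that the system
(\ref{tf}) is equivalent to an Ising cluster with constant parameters
\emph{if and only if $\varepsilon_0$, $\varepsilon_1$ and $\varepsilon_2$ are
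commensurate}. For $J^2/\Omega^2=24/25$ they are in the ratio $5:7:11$, and
the cluster exists. For $J=\Omega$ they are in the ratio $1:\sqrt2:\sqrt5$,
and it does not. By Eq.~(\ref{nec}), the latter system cannot be replaced by
any finite classical decoration with constant couplings linear in the outer
spins, even one containing higher spins or internal multispin interactions.

\section{Conclusions and future outlooks}

The star-polygon transformation of Ref.~\cite{strecka} has been strengthened
in two respects for decorating systems with finitely many states. Once
auxiliary spins are admitted, multispin interactions are never needed, and the
temperature dependence of the remaining parameters can always be made affine.
This dependence disappears altogether exactly under the conditions of
Theorem~\ref{t:const}. The example (\ref{tf}) shows that the affine terms in
Theorem~\ref{t:affine} cannot be dropped in general, even when the quantum
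model itself has only pair interactions.

Corollary~\ref{c:spins} covers the spin-1/2 Ising--Heisenberg diamond chains
\cite{diamond}, doubly decorated planar lattices \cite{doubly} and the
triangulated kagome lattice in zero field \cite{kagome1,kagome2}. Up to an
analytic term in the free energy, each of these is an ordinary Ising model
with a fixed Hamiltonian. Cases (a) and (b) use only the fact that $d$ is a
power of two, so they also apply to clusters of mobile electrons in the
grand-canonical ensemble. Lemma~\ref{l:mean} further identifies all the
effective pair couplings that finite Ising clusters can generate as functions
of temperature. In this respect it resembles the theorem of Mossel and Peres
on the rational functions that can be simulated with a coin of unknown bias
\cite{mp}.

The construction still needs the energy levels of the decorating system as its
input. The clusters it produces are large and generally non-planar, so the
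mapping does not by itself make a lattice model solvable. It remains open how
few auxiliary spins suffice, and which decorating systems admit a planar
cluster in zero field. Planar lattices built from the latter would be solvable
by Pfaffian methods at every temperature.

\end{document}
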